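\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}

\title[Geometric genera of Gorenstein singularities]{Parity and gaps of the geometric genera of Gorenstein surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the set of geometric genera of the Gorenstein surface singularities with a given rational homology sphere link. Without the Gorenstein condition this set is an interval, by a theorem of Nagy. With it, all the values have the parity of $\chi(\lfloor Z_K/2\rfloor)$, and we prove that the distance between consecutive values is bounded in terms of the fundamental cycle and the number of nodes of the graph. Parity is not the only restriction. For the Brieskorn sphere $\Sigma(2,5,10n+1)$ the values are exactly the numbers $4n-2\lceil 3m/2\rceil$ with $0\le m<n$.
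\end{abstract}

\maketitle

\section{Introduction}

How much the link of a normal surface singularity knows about the geometric genus $p_g$ is one of the oldest questions of the subject. Fix a resolution graph $\cT$ whose link is a rational homology sphere. Nagy and N\'emethi \cite{NN} showed that the smallest geometric genus on $\cT$ is the arithmetic genus $p_a=1-\min_{l>0}\chi(l)$. Nagy \cite{Na} then proved that the geometric genera on $\cT$ form an interval of integers.

The conjectures which shaped the subject concern special analytic structures, and the Gorenstein ones are the central case. This applies to the Casson invariant conjecture of Neumann and Wahl \cite{NW} and to the Seiberg--Witten invariant conjecture of N\'emethi and Nicolaescu \cite{NNi}. So one would like to understand the set
\[
\cG(\cT)=\{\,p_g(X,o)\ :\ (X,o)\text{ is Gorenstein with resolution graph }\cT\,\}.
\]
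Popescu-Pampu \cite{PP} proved that it is nonempty whenever $\cT$ is numerically Gorenstein. For elliptic graphs it has one element, by N\'emethi \cite{Ne}. This was once expected for all graphs, but Luengo-Velasco, Melle-Hern\'andez and N\'emethi \cite{LMN} found counterexamples. N\'emethi and Okuma \cite{NO} classified the analytic structures on one particular graph. We know of no earlier result on how the elements of $\cG(\cT)$ are spaced. The method of \cite{Na} does not apply, since it moves through relatively generic structures, and these are usually not Gorenstein.

Our main result is a Gorenstein counterpart of Nagy's theorem, valid for all rational homology sphere graphs. Let $Z_K$ be the anticanonical cycle and $Z_{min}$ the fundamental cycle. Put $\kappa=-(Z_K,Z_{min})$, and let $\nu$ be the number of nodes of the minimal good resolution graph.

\begin{thmA}
Let $\cT$ be a numerically Gorenstein minimal good resolution graph whose link is a rational homology sphere.
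\begin{enumerate}
\item Every element of $\cG(\cT)$ is congruent to $\chi(\lfloor Z_K/2\rfloor)$ modulo $2$.
\item Two consecutive elements of $\cG(\cT)$ differ by at most
\[
16\,\nu+\min\{\kappa,\ \nu\sqrt{8p_a}\}.
\]
\end{enumerate}
\end{thmA}

\begin{remark}
Since $p_a\le p_g$, the gap below a value $p$ has length $O(\nu\sqrt p)$. The bound by $\kappa$ does not involve the size of $p_g$ at all. If a function with exceptional cycle $l$ cuts out a reduced curve, then this curve has $\delta=\chi(-l)$, and hence $\kappa\le2\delta$. So for the Brieskorn sphere $\Sigma(p,q,r)$ the gaps are at most $(p-1)(q-1)+16$, however large $r$ is.
\end{remark}

Part (1) implies that the formula for $p_g$ predicted by the Casson invariant conjecture holds modulo $2$ for every Gorenstein singularity with integral homology sphere link, smoothable or not (Corollary \ref{cor:casson}).

It is natural to guess that $\cG(\cT)$ is always an arithmetic progression with difference $2$. Our second result shows that this is false. It determines $\cG(\cT)$ for a family of links in which the number of values is unbounded.

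\begin{thmB}
For $n\geq 1$, the geometric genera of the Gorenstein singularities with link $\Sigma(2,5,10n+1)$ are exactly the numbers
\[
4n-2\lceil 3m/2\rceil,\qquad 0\le m\le n-1 .
\]
\end{thmB}

The values are $4n,\,4n-4,\,4n-6,\,4n-10,\,4n-12,\dots$, so the gaps are alternately $4$ and $2$. The bound of Theorem A(2) is probably far from optimal. We do not know whether a gap larger than $4$ ever occurs.

Several ideas come from earlier work. Theorem A(1) is a short consequence of the mod $2$ index formula of Esnault, Seade and Viehweg \cite{ESV}, who already related it to the parity of $p_g$. We only add the choice of a divisor for which the index vanishes. The substance of the article is Theorem A(2) and Theorem B. From \cite{Na} we take two devices: controlling the drop of $h^1$ on a smaller cycle, and minimizing a sum of cohomology numbers. Gluing which respects a $2$-form is used in \cite{PP}. Our deformations are analogues of Schiffer variations, and their first order effect parallels Nagaraj's computation for theta characteristics \cite{Ng}. Lemma \ref{lem:genusone}(2) adapts the argument of \cite{Ne}.

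Section 2 fixes the notation, and Section 3 proves Theorem A(1). Section 4 constructs the deformations. Section 5 identifies the parts of a graph on which the cohomology is topological. Section 6 outlines the proof of Theorem A(2), and Section 7 carries it out. Section 8 proves Theorem B.

\section{Preliminaries}

\subsection{The resolution and its topological invariants}
For the standard facts below see \cite{Book}. Let $Y\to X$ be a good resolution of a normal surface singularity whose link is a rational homology sphere. The exceptional curve $E=\sum_vE_v$ is then a tree of smooth rational curves. We write $\delta_v$ for the valency of $v$, and call $v$ a \emph{node} if $\delta_v\ge3$.

Cycles are integral. The coefficients of a cycle $C$ are $C_v$, and $|C|$ is its support. For a set $S$ of vertices, $S^+$ consists of $S$ and all its neighbours.

We assume that the graph is numerically Gorenstein, and write
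\[
Z=Z_K,\qquad \alpha=Z-E,\qquad \chi(l)=-(l,l-Z)/2 .
\]
By adjunction $(\alpha,E_v)=2-\delta_v$. The numbers $\kappa$ and $p_a$ do not depend on the resolution.

Theorem A is trivial for rational double points, so we exclude them. Then $Z\ge E$ on the minimal good resolution \cite[\S2]{PP}, and this remains true after blowing up double points of $E$.

\subsection{Some analytic facts}\label{ss:an}
A \emph{Gorenstein structure} on a graph is a resolution $Y$ with this graph, together with a meromorphic $2$-form $\omega$ with divisor $-Z$. The Grauert--Riemenschneider theorem gives $H^1(Y,\Omega^2_Y)=H^1(Y,\cO(-Z))=0$. Hence $\cO_{X,o}\to H^0(\cO_Z)$ is onto, and
\[
p_g=h^1(\cO_Z)=h^0(\cO_Z).
\]

For an effective cycle $C$ the group $\pic^0(C)=H^1(\cO_C)$ is torsion free. The dualizing sheaf is $\omega_C=\Omega_Y^2(C)/\Omega_Y^2$. If $A+B+C=Z$, then $\omega$ identifies $\omega_C$ with $\cO_C(-A-B)$. Thus $H^1(\cO_C(-B))$ is dual to $H^0(\cO_C(-A))$.

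We use this duality in the following form. An annulus in $E_v$ which avoids the double points of $E$ is the intersection of two open sets covering $E$. A section $s$ of $\cO_C(-B)$ over the annulus defines a class in $H^1(\cO_C(-B))$. This class vanishes exactly when $s$ is a difference of sections over the two open sets. Its pairing with $f\in H^0(\cO_C(-A))$ is, up to a constant, the integral $\oint fs\,\omega$ over a small torus around the core circle of the annulus.

\subsection{Admissible cycles}
Put $\deg_v(C)=(C-Z,E_v)$. For $v\in|C|$ this is the degree of $\omega_C$ on $E_v$. Note that
\begin{equation}\label{eq:deg}
\sum_v C_v\deg_v(C)=-2\chi(C).
\end{equation}
We call $C\geq 0$ \emph{admissible} if $\deg_v(C)\ge0$ for all $v\in|C|$. The cycle of poles of any section of a sheaf $\omega_{C'}$ is admissible.

\begin{lemma}\label{lem:adm}
\begin{enumerate}
\item If $C''=\max(C,C')$ and $C''_v=C_v$, then $\deg_v(C'')\ge\deg_v(C)$. In particular, the maximum of admissible cycles is admissible.
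\item If $C$ is admissible, then $\sum_{v\in|C|}\deg_v(C)\le\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $C''-C$ is effective and does not contain $E_v$.

For (2), contract $(-1)$-curves disjoint from $C$ as long as possible. On the resulting resolution $K+C$ is nef, where $K$ is the canonical class. The fundamental cycle is antinef and has full support. So the sum is at most $(K+C,Z_{min})\le(K,Z_{min})=\kappa$.
\end{proof}

\section{The parity of the geometric genus}

\begin{proof}[Proof of Theorem A(1)]
We first recall the formula of \cite{ESV}. Let $\widetilde V$ be a smooth projective surface with canonical class $K$. Let $L$ be a divisor and $\Delta\in|2L-K|$ an effective divisor. Consider
\[
0\to\cO(K-L)\to\cO(L)\to\cO_\Delta(L)\to0 .
\]
By Serre duality the map $H^1(\cO(K-L))\to H^1(\cO(L))$ is a bilinear form. It is given by the cup product of classes of degree one, so it is skew and has even rank. The long exact sequence now gives
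\begin{equation}\label{eq:esv}
h^0(\cO_\Delta(L))\equiv\chi(\widetilde V,\cO(L))\pmod 2 .
\end{equation}

By \cite{Ar}, the Gorenstein singularity $(X,o)$ is the only singular point of some normal projective surface $V$. Let $\pi:\widetilde V\to V$ be its minimal good resolution, so that $K=\pi^*K_V-Z$. Choose a Cartier divisor $H$ on $V$ and a curve $G\in|2H-K_V|$ which avoids $o$. For a cycle $A$ with $0\le2A\le Z$, apply \eqref{eq:esv} to $L=\pi^*H-A$ and $\Delta=G+Z-2A$. We obtain
\[
h^0(\cO_G(H))+h^0(\cO_{Z-2A}(-A))\equiv\chi(\widetilde V,\pi^*H)-\chi(A)\pmod2 .
\]
So the parity of $h^0(\cO_{Z-2A}(-A))+\chi(A)$ does not depend on $A$. For $A=0$ this number is $p_g$.

Now take $A=\lfloor Z/2\rfloor$. Then $W=Z-2A$ is reduced, and $\cO_W(-A)$ is a square root of $\omega_W$. Hence every vertex of the forest $|W|$ has even valency in $|W|$, and so all its vertices are isolated. Therefore $\cO_W(-A)$ has degree $-1$ on each component of $W$, and it has no sections.
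\end{proof}

\begin{cor}\label{cor:casson}
Let $(X,o)$ be Gorenstein with integral homology sphere link $M$. Let $s$ be the number of vertices of its graph, and let $\lambda$ be the Casson invariant. Then
\[
p_g\equiv-\lambda(M)-(Z^2+s)/8\pmod2 .
\]
\end{cor}

\begin{proof}
With $W$ as above, $\chi(\lfloor Z/2\rfloor)=(Z^2-W^2)/8$. The number $(-s-W^2)/8$ is the Neumann--Siebenmann invariant \cite{Neu}. Like $\lambda(M)$, it reduces modulo $2$ to the Rokhlin invariant.
\end{proof}

\section{Deformations which preserve the Gorenstein form}

Let $(Y,\omega)$ be a Gorenstein structure, let $P\in E_v$ be a smooth point of $E$, and let $k\ge1$. Choose coordinates $(x,t)$ at $P$ with $E_v=\{x=0\}$ and $\omega=x^{-Z_v}dx\wedge dt$. Put $H=x^{k-\alpha_v}/t$, and define a vector field $\theta$ by $\theta(f)\,\omega=df\wedge dH$. Explicitly,
\[
\theta=-x^k\big(t^{-2}\,x\partial_x+(k-\alpha_v)\,t^{-1}\partial_t\big).
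\]
This field is holomorphic for $t\ne0$, vanishes along $E_v$, and preserves $\omega$.

Cut $Y$ along a small annulus around $P$, and glue the two pieces back by $\exp(\varepsilon\theta)$. For small $\varepsilon$ we get a family $Y_\varepsilon$ of Gorenstein structures on the same graph. We call it a \emph{regluing of level $k$} at $v$.

For a $2$-form $\eta$ we write $o_v(\eta)=1+\ord_{E_v}\eta$. This is its order as a logarithmic form.

\begin{lemma}\label{lem:reglue}
Let $A,B,C\ge0$ be cycles with $A+B+C=Z$.
\begin{enumerate}
\item If $k\ge C_v-1$, then $h^0(\cO_C(-A))$ drops by at most $2$ in the family $Y_\varepsilon$.
\item Suppose that $h^0(\cO_C(-A))$ is constant in the family. Let $f\in H^0(\cO_C(-A))$ and $h\in H^0(\cO_C(-B))$. Then the coefficient of $x^{\alpha_v-k-1}dx\wedge dt$ in $df\wedge dh$ vanishes at $t=0$.
\end{enumerate}
\end{lemma}

Here $df\wedge dh$ is computed from local lifts. It is well defined up to forms with $o_v>\alpha_v$.

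\begin{proof}
(1) We have $2k\ge C_v$, so $\exp(\varepsilon\theta)$ acts on $\cO_C(-A)$ as $1+\varepsilon\theta$. Moreover, for $f=x^{A_v}\bar f(t)+\cdots$, the section $\theta f$ depends only on $\bar f$. If $\bar f(0)=\bar f'(0)=0$, then $\theta f$ extends holomorphically over $P$, and so $f$ deforms to $Y_\varepsilon$. These are two linear conditions on $f$.

(2) By Grauert's base change theorem $f$ extends to the family. Differentiating at $\varepsilon=0$, we see that $\theta f$ is a difference of sections over the two pieces. Hence
\[
0=\oint h\,\theta(f)\,\omega=\oint h\,df\wedge dH=-\oint H\,df\wedge dh .
\]
The last integral is a nonzero multiple of the coefficient in question.
\end{proof}

\section{Subgraphs of genus one}

Fix a cycle $D$ all of whose coefficients are positive. For an oriented edge $uv$ and a cycle $G$ put
\[
m_{uv}=\gcd(D_u,D_v),\qquad [G]_{uv}=G_uD_v-G_vD_u .
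\]
If $(D,E_u)=0$, then summing over the neighbours $v$ of $u$ gives
\begin{equation}\label{eq:flux}
\sum_v[G]_{uv}=-D_u\,(G,E_u).
\end{equation}

\begin{definition}
A connected set $S$ of vertices has \emph{genus one} (with respect to $D$) if $(D,E_u)=0$ for all $u\in S$, and $[\alpha]_{uv}=m_{uv}$ for every edge with $u\in S$ and $v\notin S$.
\end{definition}

Numerically, this says that near $S$ the cycle $D$ looks like a part of a fibre of an elliptic fibration.

\begin{lemma}\label{lem:genusone}
Let $S$ have genus one, and let $C>0$ be a connected admissible cycle with $|C|\subset S$.
\begin{enumerate}
\item We have $\deg_v(C)=0$ for all $v\in|C|$. Moreover $Z-C=\mu D$ on $|C|^+$ for some $\mu\in\Q$.
\item Suppose that $\mu>0$. Then $\cO_C(D)$ is trivial for every Gorenstein structure, and $h^0(\cO_C)$ is the same for all Gorenstein structures.
\end{enumerate}
\end{lemma}

\begin{proof}
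(1) We claim that $[\alpha]_{uv}\le m_{uv}$ for every edge with $u\in S$. We use induction on the number of vertices of $S$ on the $v$-side of the edge. If $v\notin S$, the claim holds by definition.

Let $v\in S$, let $u_1,\dots,u_r$ be its neighbours other than $u$, and put $m_i=m_{vu_i}$. By \eqref{eq:flux} and induction,
\[
[\alpha]_{uv}=\sum_i[\alpha]_{vu_i}-(r-1)D_v\le D_v-\sum_i(D_v-m_i).
\]
If two of the $m_i$ are proper divisors of $D_v$, the right side is at most $0$. Otherwise it equals $\gcd(D_v,m_1,\dots,m_r)$. This number divides $D_u$, because $(D,E_v)=0$. The claim follows.

Now let $uv$ be an edge leaving $|C|$. Then $[C-E]_{uv}=(C_u-1)D_v+D_u$ is a positive multiple of $m_{uv}$. By the claim,
\[
[C-Z]_{uv}=[C-E]_{uv}-[\alpha]_{uv}\ge0 .
\]
By \eqref{eq:flux}, the sum of these numbers over all edges leaving $|C|$ is $-\sum_{u\in|C|}D_u\deg_u(C)\le0$. So all these numbers vanish, and so do all the degrees. Since the graph is a tree, \eqref{eq:flux} then shows that $[C-Z]_{uv}=0$ on the edges inside $|C|$ too. This means that $Z-C$ is proportional to $D$ on $|C|^+$.

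(2) We use induction on $C$. Let $0<C'<C$ be connected and admissible. By (1), $C-C'$ is a rational multiple of $D$ on $|C'|^+$. The factor is positive, since otherwise $C'=C$ by the connectedness of $C$. Hence $C'_v<C_v$ for all $v\in|C|$.

Let $C^-$ be the maximum of all admissible cycles smaller than $C$. By the above it is admissible and smaller than $C$. By (1) and \eqref{eq:deg} we have $\chi(C)=\chi(C^-)=0$.

Fix a Gorenstein structure. By induction $\cO_{C^-}(D)$ is trivial. Since $\pic^0$ is torsion free, $\cO_{C^-}(C^--C)$ is trivial too. This sheaf is a proper ideal of $\cO_C$. Therefore
\[
h^0(\omega_C)=h^0(\cO_C)\ge1+h^0(\cO_{C^-})=1+h^0(\omega_{C^-}).
\]
Cycles of poles are admissible, so $H^0(\omega_{C^-})$ consists of exactly those sections of $\omega_C$ whose cycle of poles is not $C$. Thus some section has cycle of poles $C$. It vanishes nowhere, because all the degrees are zero. So $\omega_C$ is trivial, and $H^0(\omega_{C^-})$ is the hyperplane of sections which vanish on the reduced curve. This gives
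\[
h^0(\cO_C)=1+h^0(\cO_{C^-}),
\]
which is independent of the structure by induction. Finally $\omega_C=\cO_C(C-Z)$, and $C-Z=-\mu D$ near $C$ with $\mu\neq0$. Hence $\cO_C(D)$ is torsion, and therefore trivial.
\end{proof}

\section{Outline of the proof of Theorem A(2)}

Suppose that there is a long gap below $p\in\cG(\cT)$. We choose a singularity with $p_g=p$ whose cohomology numbers are as small as possible, and a generic function $g$ on it. The function $g$ determines a cycle $B$. Up to a constant, $p_g$ is bounded from below by $h^0(\cO_{Z-A-B}(-A))$ for every $A$, and equality holds for $A=0$.

We increase $A$ step by step, losing one section at each step. As long as few sections are lost, a regluing cannot jump over the gap, so it does not change any cohomology number. Then Lemma \ref{lem:reglue}(2) forces the leading terms of all the sections to be powers of the leading term of $g$.

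This cannot go on for long near a zero of $g$, because the degrees of admissible cycles are bounded. Away from the zeros of $g$ it can go on for long only on subgraphs of genus one. So after a bounded number of steps only subgraphs of genus one remain. There the cohomology is topological, and we conclude that $p$ is the smallest element of $\cG(\cT)$.

\section{The gaps between the Gorenstein geometric genera}

Put $L=\lfloor\min\{\kappa,\nu\sqrt{8p_a}\}\rfloor$ and $N=L+16\nu$. Let $p\in\cG(\cT)$, and assume that
\begin{equation}\label{eq:gap}
\cG(\cT)\cap[p-N,\,p-1]=\emptyset .
\end{equation}
We have to prove that $p=\min\cG(\cT)$.

\subsection{The choice of the resolution and of the analytic structure}
For any analytic structure, let $g$ be a generic element of the maximal ideal, and let $D$ be the exceptional part of its divisor. By the vanishing theorem, every graph has a cycle $l>0$ such that $\cO(-l)$ has no fixed components for any analytic structure. So $D\le l$, and only finitely many cycles $D$ occur on a given graph.

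In particular, the intersection numbers of the strict transform of $\{g=0\}$ with the curves of $\cT$ are bounded. After blowing up all double points of $E$ sufficiently many times, the following therefore holds for every analytic structure.
\begin{itemize}
\item[(F1)] The strict transform of $\{g=0\}$ contains no double point of $E$.
\end{itemize}

If we now blow up $E_u\cap E_v$, the new curve has coefficients $D_u+D_v$ and $\alpha_u+\alpha_v$. Both new edges have the same number $m_{uv}$ as the old one. Any rational number between $\alpha_u/D_u$ and $\alpha_v/D_v$ becomes the ratio $\alpha_w/D_w$ at some vertex $w$ after finitely many such blow ups. So we can also arrange the following for every analytic structure.
\begin{itemize}
\item[(F2)] For each edge $uv$, no integer lies strictly between $m_{uv}\alpha_u/D_u$ and $m_{uv}\alpha_v/D_v$.
\end{itemize}
From now on we work with this graph. It has the same nodes and the same set $\cG$ as $\cT$.

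Among the Gorenstein structures with $p_g=p$, choose one, $(Y,\omega)$, which minimizes
\begin{equation}\label{eq:sum}
\sum_{A,B\ge0,\ A+B\le Z}h^0(\cO_{Z-A-B}(-A)).
\end{equation}
Let $g$ and $D$ belong to $Y$, and fix $B=\min(Z,D)$. For $0\le A\le Z-B$ we write $C=Z-A-B$. Note that $B_v=D_v$ for $v\in|C|$.

For \emph{every} Gorenstein structure we have
\begin{equation}\label{eq:lower}
p_g\ge1+h^0(\cO_{Z-B}(-B))=1-\chi(B)+h^0(\cO_{Z-B})\ge1-\chi(B)+h^0(\cO_C(-A)).
\end{equation}
On $Y$ the first inequality is an equality, because the maximal ideal vanishes on $B$. Define the \emph{loss} of $A$ to be $h^0(\cO_{Z-B})-h^0(\cO_C(-A))$, computed on $Y$. So on $Y$ the right side of \eqref{eq:lower} equals $p$ minus the loss.

\begin{lemma}\label{lem:rigid}
Let $A'$ have loss at most $N-2$, put $C'=Z-A'-B$, and let $k\ge\max(1,C'_v-1)$. Then on $Y$, for every $A$, all $f\in H^0(\cO_C(-A))$ and all $h\in H^0(\cO_C(-B))$, we have
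\[
o_v(df\wedge dh)>\alpha_v-k .
\]
\end{lemma}

\begin{proof}
Suppose that $o_v(df\wedge dh)=\alpha_v-k'$ with $k'\ge k$. Perform a regluing of level $k'$ at a point of $E_v$ where the leading coefficient of $df\wedge dh$ does not vanish.

By Lemma \ref{lem:reglue}(1) and \eqref{eq:lower} for $A'$, we have $p_g(Y_\varepsilon)\ge p-N$. By semicontinuity $p_g(Y_\varepsilon)\le p$. So \eqref{eq:gap} gives $p_g(Y_\varepsilon)=p$. Every term of \eqref{eq:sum} is upper semicontinuous, and the sum is minimal for $Y$. Hence every term is constant in the family. This contradicts Lemma \ref{lem:reglue}(2).
\end{proof}

\subsection{Thick components}
Call $A$ \emph{saturated} if $\cO_C(-A)$ has a section on $Y$ which is nonzero on each $E_v$ with $v\in|C|$. If all sections vanish on such a curve $E_v$, we may replace $A$ by $A+E_v$ without changing the loss. Repeating this, we can saturate any $A$.

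Call a vertex $v$ \emph{thick} if $C_v\ge2$. A \emph{thick component} is a connected component of the set of thick vertices.

\begin{lemma}\label{lem:thick}
Let $A$ be saturated with loss at most $N-2$. Then every vertex of $|C|$ is thick or has a thick neighbour. Moreover, every thick component $K$ has the following properties.
\begin{enumerate}
\item There is $\lambda=\lambda(K)\ge0$ with $A=\lambda D$ and $B=D$ on $K^+$. We have $\alpha_v>(1+\lambda)D_v$ on $K$, and $\alpha_v=(1+\lambda)D_v$ on $K^+\setminus K$.
\item For $v\in K$, the leading terms along $E_v$ of the sections of $\cO_C(-A)$ are the constant multiples of $\bar g^{\lambda}$. Here $\bar g$ is the leading term of $g$.
\item For $v\in K$, passing from $A$ to $A+E_v$ increases the loss by one. The saturation of $A+E_v$ exceeds $A$ at every vertex of $K$.
\item The restriction of $C$ to $K^+$ is admissible, and $K$ contains a node.
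\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be a generic section of $\cO_C(-A)$. The section $fg\,\omega$ of $\omega_C$ has cycle of poles $C$, so $C$ is admissible. By the vanishing theorem this section lifts to a $2$-form on $Y\setminus E$.

If $C_v=1$, the residue of this form is a nonzero meromorphic $1$-form on $E_v$. Its pole at $E_u\cap E_v$ has order at most $C_u$. Its own residues are periods over tori in $Y\setminus E$, and they vanish because the link is a rational homology sphere. So it has a multiple pole, and $v$ has a thick neighbour.

Now let $v$ be thick, and write $a=A_v$ and $b=D_v$. For any section $x^a\bar f+\cdots$ of $\cO_C(-A)$ we have
\[
d(x^a\bar f+\cdots)\wedge dg=x^{a+b-1}(a\bar f\bar g'-b\bar f'\bar g)\,dx\wedge dt+\cdots .
\]
Lemma \ref{lem:rigid} with $A'=A$ and $k=C_v-1$ says that the displayed term vanishes. So $\bar f$ is a constant multiple of $\bar g^{\lambda_v}$, where $\lambda_v=a/b$.

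Let $u$ be a neighbour of $v$. By (F1), a nonzero $\bar f$ vanishes at $E_u\cap E_v$ to order exactly $\lambda_vD_u$. Thus $\lambda_vD_u$ is an integer, and $A_u\le\lambda_vD_u$.

If $u$ is thick, this gives $\lambda_u\le\lambda_v$, and equality holds by symmetry. Suppose that $u$ is not thick. The number $(1+\lambda_v)m_{uv}$ is an integer smaller than $m_{uv}\alpha_v/D_v$. So (F2) gives $\alpha_u\ge(1+\lambda_v)D_u$. Then $B_u=D_u$, and
\[
1\ge C_u=1+\big(\alpha_u-(1+\lambda_v)D_u\big)+\big(\lambda_vD_u-A_u\big).
\]
Both brackets must vanish. This proves (1) and (2).

As a section of $\cO_C(-A)$, the generic $f$ does not vanish at the double points between curves of $K$. Together with (2), this shows that a section which vanishes on one curve of $K$ vanishes on all of them. This gives (3).

The restriction of $C$ to $K^+$ has the same degrees as $C$ on $K$. At a vertex $u\in K^+\setminus K$ with neighbour $v\in K$, it has degree $C_v-2\ge0$. So it is admissible. Finally, let $G>0$ be the restriction of $C-E$ to $K$. For $v\in K$ we have $(G,E_v)=\deg_v(C)+2-\delta_v$. If $K$ had no node, we would get $G^2\ge0$, which is impossible.
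\end{proof}

\subsection{The procedure}
Call a thick component $K$ \emph{terminal} if $K^+$ is a connected component of $|C|$ and has genus one with respect to $D$.

Start with the saturation of $A=0$, which has loss $0$. As long as the loss is at most $N-2$ and there is a nonterminal thick component, \emph{select} such a component $K$ and a vertex $v\in K$. Then replace $A$ by the saturation of $A+E_v$. Each step increases the loss by one.

We regard components selected at different steps as different, even if they have the same vertices. Two selected components are either disjoint, or the later one is contained in the earlier one. In the second case the later one has strictly larger $\lambda$, by Lemma \ref{lem:thick}(3).

We say that $K$ \emph{has a zero} if the strict transform of $\{g=0\}$ meets some $E_v$ with $v\in K$. We count the selected components with and without a zero separately.

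\begin{lemma}\label{lem:zeros}
At most $L$ selected components have a zero.
\end{lemma}

\begin{proof}
Let $K^1,\dots,K^r$ be those selected components with a zero which contain no later such component. They are disjoint and each contains a node, so $r\le\nu$. Let $\ell_i$ be the number of selected components which contain $K^i$ and are selected no later than $K^i$. It suffices to show that $\sum\ell_i\le L$.

Fix $i$. Choose $v_i\in K^i$ and a point $q$ where the strict transform meets $E_{v_i}$. List the $\ell_i$ components in the order of their selection. By Lemma \ref{lem:thick}(2), the numbers $\lambda\cdot\ord_q\bar g$ form a strictly increasing sequence of nonnegative integers. So at the $j$-th component, $\bar f\bar g$ vanishes at $q$ to order at least $j$. The coefficient $C_{v_i}$ decreases at each of these steps, and it is at least $2$ at the last one. Hence at the $j$-th component
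\begin{equation}\label{eq:chain}
\deg_{v_i}(C)\ge j,\qquad C_{v_i}\ge\ell_i-j+2 .
\end{equation}

Take $j=\lceil\ell_i/2\rceil$, and apply \eqref{eq:deg} to the admissible cycle of Lemma \ref{lem:thick}(4). We get $2p_a-2\ge\ell_i^2/4$. Therefore $\sum\ell_i\le\nu\sqrt{8p_a}$.

Next take $j=\ell_i$, and let $C^i$ be the corresponding admissible cycle on $(K^i)^+$. The maximum of the cycles $C^i$ agrees with $C^i$ at $v_i$. So Lemma \ref{lem:adm} and \eqref{eq:chain} give $\sum\ell_i\le\kappa$.
\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:nine}
At most eight selected components without a zero contain the same set of nodes.
\end{lemma}

\begin{proof}
Suppose that $K_1\supset\dots\supset K_9$ are nine such components. Let $\lambda_1<\dots<\lambda_9$ be their numbers, and let $A^i$ and $C^i$ be the cycles at the step where $K_i$ is selected. We show that $K_5$ is terminal, which is a contradiction.

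We use two observations. First, $K_{i+1}^+\subset K_i$ by Lemma \ref{lem:thick}(1). Second, every vertex of $K_1$ which is thick for $C^i$ lies in $K_i$, because every thick component contains a node.

Put $S=K_5^+$. Since $S\subset K_1$, we have $(D,E_w)=0$ for all $w\in S$. Let $vv'$ be an edge leaving $S$. Then $v\in K_4\setminus K_5$ and $v'\in K_3$.

If $v'$ were in $|C^5|$, then $v'$ or one of its neighbours would be thick for $C^5$. That vertex lies in $K_2$, and hence in $K_5$. This is impossible, because $v\notin K_5$ separates $v'$ from $K_5$. So $S$ is a connected component of $|C^5|$.

It remains to prove that $[\alpha]_{vv'}=m_{vv'}$.

\smallskip
\emph{Step 1: the string through $v$.}
Let $R$ be the connected component of $K_1\setminus K_9$ which contains $v$. It contains no node, so it is a string attached to $K_9$ at one end. Orient the edges meeting $R$ away from $K_9$. On all of them $m_{ww'}$ has the same value $m$. By \eqref{eq:flux}, $[\alpha]_{ww'}$ also has the same value $m\sigma$ on all of them.

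Lemma \ref{lem:thick}(1) for $K_9$ shows that $\sigma\ge1$. If $R$ ends in a vertex of valency one, then \eqref{eq:flux} gives $\sigma=1$. We assume that $\sigma\ge2$, and derive a contradiction. All vertices of $R$ then have valency two.

On $R^+$ put $\beta=D/m$ and $\eta_w=\alpha_w/\beta_w$. The function $\eta$ strictly decreases along the string. The numbers $n_i=(1+\lambda_i)m$ are strictly increasing. They are integers, because $A^i=\lambda_iD$ on the first edge. By Lemma \ref{lem:thick}(1):
\begin{itemize}
\item $\eta=n_9$ at the first vertex of $R$;
\item $\eta=n_5$ at $v$;
\item $\eta=n_1$ at the vertex $w_0$ which follows the last vertex of $R$.
\end{itemize}
By (F2) we have $\eta_{v'}\ge n_5-1$, and there is $u\in R$ with $\eta_u=n_5+4$. The vertex $u$ is not thick for $C^9$. So Lemma \ref{lem:rigid} applies at $u$ with $k=1$:
\begin{equation}\label{eq:gauss}
o_u(df\wedge dh)\ge\alpha_u\quad\text{for all }A,\ f\in H^0(\cO_C(-A)),\ h\in H^0(\cO_C(-B)).
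\end{equation}

\smallskip
\emph{Step 2: monomials.}
Let $M$ be the lattice of cycles $\mu$ supported on $R^+$ with $(\mu,E_w)=0$ for all $w\in R$. It has rank two, and it contains $\beta$ and the restriction of $\alpha$. The form $\det(\mu,\mu')=\mu_w\mu'_{w'}-\mu_{w'}\mu'_w$ is unimodular and does not depend on the edge $ww'$. We have $\det(\alpha,\beta)=\sigma$.

A string is a rational configuration. So near the curves of $R$, each $\mu\in M$ is the divisor of a meromorphic function $x^\mu$. We choose these functions multiplicatively, and so that $x^D=g$. They identify a neighbourhood of the string with an open set of a toric surface. Let $\Omega$ be the invariant logarithmic $2$-form. Then
\[
dx^\mu\wedge dx^{\mu'}=\det(\mu,\mu')\,x^{\mu+\mu'}\Omega,\qquad \omega=U\,x^{-\alpha}\,\Omega,
\]
where $U$ is a unit.

Put $\rho=\lfloor\sigma/2\rfloor/\sigma$, so that $1/3\le\rho\le1/2$. The elements $\mu\in M$ with $\det(\mu,\beta)=\lfloor\sigma/2\rfloor$ have the form $\mu=\rho(\alpha-\xi\beta)$. Here $\xi$ runs through an arithmetic progression with difference $1/\rho\le3$. Fix $\mu$ with $n_5-4<\xi\le n_5-1$. Then:
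\begin{itemize}
\item[(a)] $\mu_w\ge0$ for all $w$ from $u$ to $v'$, while $\mu_{w_0}<0$;
\item[(b)] $0<\mu_u<4\beta_u=C^5_u-1$;
\item[(c)] $\mu_w\le(\eta_w-n_1)\beta_w=C^1_w-1$ for all $w\in R$.
\end{itemize}

\smallskip
\emph{Step 3: a new section.}
Take an annulus on $E_u$ which separates its two double points. It divides $E$ into an inner piece, containing $K_9$, and an outer piece. Consider the section $s=x^{D+\mu}/U$ of $\cO_{C^1}(-B)$ over the annulus.

For $f\in H^0(\cO_{C^1}(-A^1))$, the integral $\oint fs\,\omega$ is, up to a constant, the coefficient of $x^{\alpha-D-\mu}$ in the Laurent expansion of $f$. Now $\det(\alpha-D-\mu,D)\ne0$. So if this coefficient were nonzero, then $df\wedge dg$ would contain the term $x^{\alpha-\mu}\Omega$. By (b) this contradicts \eqref{eq:gauss}.

By duality (\S\ref{ss:an}) we can therefore write $s=h_{out}-h_{in}$, with sections of $\cO_{C^1}(-B)$ on the two pieces.

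The coefficient of $x^{D+\mu}$ in $h_{out}$ is zero. Indeed, by (c) this coefficient is well defined along each curve of $R$ from $u$ outwards. It is given by integration over a torus, so it is the same in all charts. At the double point on $E_{w_0}$ it vanishes, because $\mu_{w_0}<0$.

By (a), $s$ extends holomorphically over the outer part of the curves of $S$. So $h_{in}$ and $h_{out}-s$ glue to a section of $\cO_{C^5}(-B)$ over these curves. Extend it by zero to the other components of $C^5$, and call it $h$. The coefficient of $x^{D+\mu}$ in $h$ is nonzero. Since $\det(D,\mu)\neq0$, property (b) gives
\begin{equation}\label{eq:small}
o_u(dg\wedge dh)\le2D_u+\mu_u<2D_u+4\beta_u .
\end{equation}

\smallskip
\emph{Step 4: the contradiction.}
Let $f$ be a generic section of $\cO_{C^5}(-A^5)$. Its order along $E_u$ is $\lambda_5D_u>0$, so $df$ has the same order as a logarithmic $1$-form. On a surface we have the identity
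\[
\frac{dg\wedge dh}{\Omega}\,df=\frac{df\wedge dh}{\Omega}\,dg-\frac{df\wedge dg}{\Omega}\,dh .
\]
Applying \eqref{eq:gauss} to both terms on the right, we get
\[
o_u(dg\wedge dh)\ge\alpha_u+D_u-\lambda_5D_u=2D_u+4\beta_u .
\]
This contradicts \eqref{eq:small}.
\end{proof}

\subsection{End of the proof of Theorem A(2)}
The sets of nodes of the selected components are nonempty, and any two of them are nested or disjoint. So there are at most $2\nu-1$ different such sets. By Lemmas \ref{lem:zeros} and \ref{lem:nine}, the procedure makes at most $L+8(2\nu-1)=N-8$ steps. It therefore stops at a saturated cycle $A$ of loss at most $N-8$ all of whose thick components are terminal.

By Lemma \ref{lem:thick}, every connected component of $|C|$ is then $K^+$ for a terminal $K$. Lemma \ref{lem:genusone}(1) shows that $Z-C=(1+\lambda)D$ on this component and on its neighbours. So $B=D$ and $A=\lambda D$ there.

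By Lemma \ref{lem:genusone}(2), the sheaf $\cO_C(-A)$ is trivial for every Gorenstein structure, and $h^0(\cO_C(-A))$ does not depend on the structure. Now \eqref{eq:lower} gives $p_g\ge p-(N-8)$ for every Gorenstein structure. By \eqref{eq:gap} this means that $p=\min\cG(\cT)$. \qed

\section{The possible values on the Brieskorn spheres $\Sigma(2,5,10n+1)$}

Let $(X,o)$ be Gorenstein with link $\Sigma(2,5,10n+1)$. In this section we use its minimal resolution, which is not good. The exceptional curve is a chain $E_1,\dots,E_n$. The curves $E_1,\dots,E_{n-1}$ are $(-2)$-curves. The curve $E_n$ is rational with one $(2,5)$-cusp, and $E_n^2=-1$. The Gorenstein form $\omega$ has divisor $-\sum_i3iE_i$.

For $1\le j<n$, let $Y_j$ be obtained by contracting $E_{j+1},\dots,E_n$ to a point $y_j$. Let $Y_n$ be the minimal resolution, and let $y_n$ be the cusp. Consider the condition
\begin{itemize}
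\item[$(P_j)$] The image $F$ of $E_j$ in $Y_j$ is a Cartier divisor, and $p_g(Y_j,y_j)=4(n-j)$.
\end{itemize}
It holds for $j=n$.

\subsection{The curve $F$}
Assume $(P_j)$. Then $Y_j$ is Gorenstein and $F^2=-1$. By adjunction, $F$ is a Gorenstein curve of arithmetic genus $2$. It is rational, and its only singular point $y_j$ is unibranch. So its semigroup is $\langle2,5\rangle$.

In a suitable coordinate $s$ we therefore have $F\setminus\{\infty\}=\operatorname{Spec}\C[s^2,s^5]$ and $\omega_F=\cO(2\infty)$. Taking the coefficients of $s$ and $s^3$ in the logarithm of a unit gives $\pic^0(F)\simeq\C^2$. After scaling the coordinates, the class of $P-\infty$ is
\begin{equation}\label{eq:abel}
(a,a^3),\qquad a=1/s(P).
\end{equation}

Put $\cN=\cO(-F)|_F$ and $d=3j-1$. Let $q=F\cap E_{j-1}$ if $j\ge2$, and let $q=\infty$ if $j=1$. In additive notation, adjunction reads $2\infty=d\,\cN-(d-2)q$. That is,
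\begin{equation}\label{eq:normal}
\cN=q+\tfrac2d(\infty-q).
\end{equation}

\begin{lemma}\label{lem:value}
Assume $(P_j)$, and suppose that $j=1$ or $q\ne\infty$. Then
\[
p_g(X,o)=4n-2\lceil3(j-1)/2\rceil .
\]
\end{lemma}

\begin{proof}
Contract also $E_1,\dots,E_{j-1}$, to an $A_{j-1}$ point at $q$. The resulting surface $\overline Y$ has canonical divisor $-3jF$, and $H^1(\omega_{\overline Y})=0$ by the vanishing theorem. So
\[
p_g(X,o)=4(n-j)+h^1(\cO_{\overline Y})=4(n-j)+h^0(\cO_{3jF}).
\]
Filter $\cO_{3jF}$ by the order along $F$. By \eqref{eq:normal}, the graded pieces are the line bundles
\[
L_i=i\,\cN-\lceil i(j-1)/j\rceil\,q=\lfloor i/j\rfloor\,q+\tfrac{2i}d(\infty-q),\qquad0\le i\le d .
\]
They satisfy $L_i+L_{d-i}=\omega_F$.

For $j=1$ the numbers $h^0(L_i)$ are $1,1,2$. For $q\ne\infty$ they are as follows.
\begin{itemize}
\item For $i<j$ the degree is $0$, and only $L_0$ has a section.
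\item For $j\le i<2j$ the degree is $1$, and $L_i-\infty=t(q-\infty)$ with $t=1-2i/d\in(-1,1)$. By \eqref{eq:abel} there is a section exactly when $t^3=t$, that is, when $i=d/2$. This happens only for odd $j$.
\item For $2j\le i\le d$ the degree is $2$. Here $h^0(L_i)=1$, except that $h^0(L_d)=2$.
\end{itemize}
In both cases $\sum_ih^0(L_i)$ equals $j+2$ for even $j$, and $j+3$ for odd $j$.

All these sections lift to $\cO_{3jF}$. This is clear for the constants. The others have $i\ge d/2$, and $H^1(L_{i'})=0$ for $d/2<i'<d$. So the obstruction comes from $H^1(L_d)$. But $H^1(L_d)\to H^1(\cO_{3jF})$ is injective, being dual to the surjection $H^0(\cO_{3jF})\to H^0(\cO_F)$. Hence the obstruction vanishes.

Thus $p_g=4n-3j+2$ for even $j$, and $p_g=4n-3j+3$ for odd $j$, as claimed.
\end{proof}

\begin{lemma}\label{lem:descend}
Assume $(P_j)$ with $j\ge2$ and $q=\infty$. Then $(P_{j-1})$ holds.
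\end{lemma}

\begin{proof}
By \eqref{eq:normal}, $\cN=\cO(\infty)$, and $\cO(F+E_{j-1})$ is trivial on $F$. So near $F$ we can choose local equations $z_a$ of $F+E_{j-1}$ with
\[
z_a/z_b=1+\xi_{ab},\qquad \xi_{ab}\in\cO(-iF),
\]
for $i=1$. The obstruction to increasing $i$ is the class of $\xi$ in $H^1(\cN^{i})$.

For $i=1,2$ this space has dimension one. The forms $z_a^{d-i}\omega$ are local sections of $\omega_{(i+1)F}$. Their leading terms glue to a generator $\tau$ of the dual space $H^0(\omega_F\otimes\cN^{-i})$. Their coboundary is the cocycle $(d-i)\,\xi\tau$ with values in $\omega_F\subset\omega_{(i+1)F}$. A coboundary has trace zero, and $d-i\ne0$. So the obstruction vanishes.

For $i\ge3$ we have $H^1(\cN^i)=0$. Hence $F+E_{j-1}$ is a principal divisor near $F$. This means that the image of $E_{j-1}$ in $Y_{j-1}$ is Cartier.

It follows that $(Y_{j-1},y_{j-1})$ is a Gorenstein singularity of the same type as $X$, with $n-j+1$ in place of $n$. It satisfies the corresponding condition $(P_1)$. By Lemma \ref{lem:value} its geometric genus is $4(n-j+1)$.
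\end{proof}

\subsection{Proof of Theorem B}
Take the smallest $j\ge1$ for which $(P_j)$ holds. By Lemma \ref{lem:descend}, either $j=1$ or $q\neq\infty$. So Lemma \ref{lem:value} shows that $p_g$ is the value in the theorem with $m=j-1$.

It remains to realize every $j$. Put $r=10n+1$, and start with the hypersurface $x^2=y^5+z^r$. The function $z$ vanishes to order one on each $E_i$, and its strict transform meets only $E_1$. So \eqref{eq:normal} and Lemma \ref{lem:descend} show that $(P_j)$ holds for all $j$, with $q=\infty$. This realizes $m=0$.

Let $2\le j\le n$. Near an annulus of $E_j$ we have coordinates $(s,z)$ with $y=z^{2j}s^2$, and
\[
\omega=\frac{dy\wedge dz}{2x}=z^{-3j}s^{-4}\big(1+z^{r-10j}s^{-10}\big)^{-1/2}\,ds\wedge dz .
\]
Only even powers of $s$ occur, so the coefficient has a primitive in $s$. Hence we can change $s$, keeping it fixed modulo $z$, so that $\omega=z^{-3j}s^{-4}\,ds\wedge dz$.

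Cut the resolution along the annulus, and glue it back by
\[
(s,z)\longmapsto\Big(\frac s{1+\varepsilon s},\ z\,(1+\varepsilon s)^{2/d}\Big)
\]
with small $\varepsilon\ne0$. This map preserves $\omega$, so we obtain a Gorenstein singularity with the same link. A neighbourhood of $y_j$ is unchanged, so $(P_j)$ still holds. The point $q$ has moved from $s=\infty$ to a finite value of $s$. By Lemma \ref{lem:value} this realizes $m=j-1$. \qed

\end{document}
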